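\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oW}{\overline{W}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
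\DeclareMathOperator{\ord}{ord}

\title{Pencils of Fano Varieties\\ and a Finiteness Theorem for $T$-Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in every dimension, the toric $\QQ$-Gorenstein degenerations of Fano manifolds fall into finitely many classes under chains of $\CC^\times$-equivariant pencils of Fano varieties with a log canonical anticanonical divisor. This extends the finiteness in the classification of $T$-polygons to all dimensions, with mutations replaced by a wider class of pencils. For each of the $105$ families of smooth Fano threefolds, we also show that any two degenerations are joined by a single rational curve in moduli.
\end{abstract}

\section{Introduction}

Let $X_P$ be the toric Fano variety defined by the face fan of a lattice polytope $P$, and let $D_P$ be its toric boundary. We call $P$ a \emph{$T$-polytope} if $X_P$ is a $\QQ$-Gorenstein ($qG$) degeneration of a Fano manifold. Mirror symmetry suggests classifying Fano manifolds through their $T$-polytopes. Already $\PP^2$ has infinitely many of them \cite{HP}, so the first task is to understand how they are related.

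In dimension two, the answer is mutation. Ilten \cite{Ilten} attaches to a mutation a $qG$-family over $\PP^1$ with toric fibres at $0$ and $\infty$, and Kasprzyk--Nill--Prince \cite{KNP} show that there are ten mutation classes of $T$-polygons, one for each family of del Pezzo surfaces. Lutz \cite{Lutz} gives a geometric proof, and raises the question whether the toric degenerations of a Fano manifold of any dimension can be connected by rational curves in this way. His argument rests on the factorization of volume-preserving birational maps of the plane, and such maps are far more complicated in higher dimension \cite{LZ}. Beyond surfaces, there are computations with reflexive polytopes \cite{ACGK}, results on special families, and a general conjecture of Corti; see \cite{Corti} for the conjecture and the evidence.

We work with a geometric version of mutation, modelled on Ilten's pencils. By a \emph{pair} we mean a klt Fano variety $X$ with a divisor $D\in|{-}K_X|$ such that $(X,D)$ is log canonical. A \emph{link} is a $qG$-family of pairs over $\PP^1$ which is equivariant for the standard action of $\CC^\times$. In particular, it is isotrivial away from $0$ and $\infty$. Two pairs are \emph{linked} if they are joined by a chain of links, and two polytopes are linked if their toric pairs are. Our main result is the following.

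\begin{Theorem}\label{thm:main}
Let $\cX\to V$ be a $qG$-family of klt Fano varieties over a smooth variety. There are finitely many polytopes $P_1,\dots,P_k$ with the following property. For every toric degeneration $X_P$ of this family, there are an index $j$ and links $f_i\colon(\cX_i,\cD_i)\to\PP^1$, $1\le i\le m$, such that
\[
f_1^*(0)=(X_P,D_P),\qquad f_i^*(\infty)=f_{i+1}^*(0),\qquad f_m^*(\infty)=(X_{P_j},D_{P_j}).
\]
All fibres of the $f_i$ are degenerations of $\cX\to V$.
\end{Theorem}

Since Fano manifolds of a given dimension form a bounded family \cite{KMM}, we obtain:

\begin{Corollary}\label{cor:finite}
For every $n$, there are finitely many link classes of $n$-dimensional $T$-polytopes. In particular, the toric degenerations of $n$-dimensional Fano manifolds form finitely many classes under chains of rational curves in moduli.
\end{Corollary}

Nothing is assumed about rational curves on $V$. This matters: moduli spaces of rank two bundles on curves of large genus are Fano manifolds with toric degenerations, and their own moduli spaces are far from unirational \cite{Corti}. In dimension three, we can remove the finite ambiguity if we allow arbitrary $qG$-pencils. This gives the statement of \cite[Theorem 1.1]{Lutz} for threefolds.

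\begin{Theorem}\label{thm:three}
Fix one of the $105$ families of smooth Fano threefolds. Any finite set of klt $qG$-degenerations of this family, toric or not, occurs among the fibres of a single $qG$-family of klt Fano threefolds over $\PP^1$ whose general fibre is a smooth member of the family.
\end{Theorem}

These results do not classify $T$-polytopes up to mutation. The intermediate pairs in Theorem~\ref{thm:main} need not be toric, we do not determine the number $k$, and the pencil in Theorem~\ref{thm:three} need not be equivariant.

We now outline the proof of Theorem~\ref{thm:main}. A one-parameter family of pairs usually has infinitely many limits, and we first show that any two of them are linked. To do so, we choose for each limit a boundary which makes it K-stable. We pass from one boundary to the other in small steps, and apply the Langton algorithm of \cite{AHLH,BHLX} at each step. Varying the boundary in this way is the idea behind wall crossing for K-moduli \cite{ADL}. It follows that, on a suitable compactification $\oW$ of a parameter space of pairs, the link class of a limit depends only on the endpoint in $\oW$.

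This still leaves uncountably many possible classes. The main point is that a \emph{toric} limit persists when its endpoint moves along a stratum of $\oW$, for a finite stratification which does not depend on the polytope. Deforming log canonical places in a log smooth family is a known way to prove constructibility, used by Blum--Liu--Xu \cite{BLX} and, for toric and cluster type pairs, by Ji--Moraga \cite{JM}. Here the toric varieties are not fibres of the family, and they are unbounded. We deal with this by weak semistable reduction, and by replacing the degeneration parameter with a product of $n+1$ parameters. The torus then acts on the base, and is carried along by the deformation.

Section~\ref{sec:links} treats limits of one-parameter families, and Section~\ref{sec:toric} proves Theorem~\ref{thm:main}. Section~\ref{sec:three} proves Theorem~\ref{thm:three}, using the classification of Fano threefolds.

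\section{Links of pairs}\label{sec:links}

In this section, we fix our conventions and show that all limits of a one-parameter family are linked. We work over $\CC$, and write $A_{X,\Delta}$ for log discrepancy.

\subsection{Families of pairs}\label{sec:families}

A \emph{Fano variety} is a projective klt variety with $-K$ ample.

\begin{Definition}
Let $B$ be regular and essentially of finite type over $\CC$. A \emph{$qG$-family} is a flat projective morphism $\cX\to B$ with Fano fibres such that $K_\cX$ is $\QQ$-Cartier. A \emph{family of pairs} is a $qG$-family with an effective integral divisor $\cD$ containing no fibre, such that $K_\cX+\cD\sim0$ locally over $B$ and all fibres $(X_b,D_b)$ are log canonical.

A \emph{degeneration} of $\cX\to V$ is the special fibre of a $qG$-family over a smooth pointed curve $(C,0)$ whose restriction to $C\setminus0$ is pulled back from $V$.
\end{Definition}

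We use inversion of adjunction and the openness of the klt and lc conditions freely. Recall also that in a $qG$-family the direct images of $\cO(-mK_\cX)$, $m\ge0$, are locally free and commute with base change. An equivariant family of pairs over $\Aff^1$ extends to a link, by gluing it to a product family at $\infty$.

\begin{Lemma}\label{lem:generic}
Let $\cZ\to B$ be flat and projective with normal connected fibres, with $B$ regular and irreducible. Then $\cZ$ is normal, and Weil divisors which are linearly equivalent on the generic fibre are linearly equivalent locally over $B$.
\end{Lemma}

\begin{proof}
Normality follows from flatness. A prime divisor which does not dominate $B$ is the scheme-theoretic preimage of a prime divisor of $B$, so it is principal locally over $B$.
\end{proof}

Let $(X,D)$ be a pair with $-rK_X$ very ample. The embedding $X\subset\PP^N$ by $|{-}rK_X|$ and the hyperplane cutting out $rD$ give a point of the projective scheme
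\[
\cH=\Hilb(\PP^N)\times(\PP^N)^\vee,
\]
where the Hilbert polynomial is fixed. We call it a \emph{Hilbert point} of $(X,D)$. It is well defined up to $\PGL_{N+1}$. A family of pairs with $(X,D)$ as a fibre locally gives a morphism to $\cH$. Conversely, by Lemma~\ref{lem:generic}, a morphism from a smooth variety to $\cH$ whose values are Hilbert points of pairs gives a family of pairs.

\subsection{Results from K-stability}

A \emph{log Fano pair} is a projective klt pair $(X,\Delta)$, in the usual sense, with $-(K_X+\Delta)$ ample. In a family of log Fano pairs, the boundary contains no fibre and $K+\Delta$ is $\QQ$-Cartier. The stability threshold is
\[
\delta(X,\Delta)=\inf_F\frac{A_{X,\Delta}(F)}{S_{X,\Delta}(F)}>0,
\]
where $F$ runs over divisors over $X$ and $S_{X,\Delta}(F)$ is the expected order of vanishing of $-(K_X+\Delta)$ along $F$. The pair is K-semistable if and only if $\delta\ge1$, and it is K-stable if $\delta>1$. We need the following results.

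\begin{Theorem}\label{thm:K}
Consider log Fano pairs of dimension $n$.
\begin{enumerate}
\item[$(1)$] \cite[Theorem A]{BJ} If $(X,\Delta)$ is K-semistable and $0\le G\sim_\QQ-(K_X+\Delta)$, then $(X,\Delta+\lambda G)$ is klt for $0\le\lambda<1/(n+1)$.
\item[$(2)$] K-semistability is open in families. K-semistable pairs with fixed volume, and with a fixed denominator for the boundary, are bounded. See \cite{BLX} and \cite[Section 2]{BHLX}.
\item[$(3)$] \cite[Theorem 1.1]{BX} Suppose two families over $(C,0)$ have K-semistable special fibres, one of which is K-stable. Then any isomorphism between them over $C\setminus0$ extends over $C$.
\item[$(4)$] \cite{AHLH,BHLX,LXZ} Let $R=\cO_{C,0}$. A K-semistable pair over the fraction field of $R$ extends, after finite base change, to a family with K-semistable special fibre. Any given extension to a family of log Fano pairs can be turned into such a family by finitely many finite base changes and elementary modifications.
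\end{enumerate}
\end{Theorem}

Here an \emph{elementary modification} is a $\CC^\times$-equivariant family of log Fano pairs over
\[
\Spec R[x,y]/(xy-\pi),
\]
where $\pi$ is a uniformizer and $x$, $y$ have weights $1$, $-1$. It relates the two families over $R$ obtained from the open sets $x\ne0$ and $y\ne0$. Part (4) is the semistable reduction theorem of \cite[Section 6]{AHLH}, applied to the well-ordered $\Theta$-stratification of \cite{BHLX}. The conjecture assumed in \cite{BHLX} is proved in \cite{LXZ}.

By the ACC for log canonical thresholds \cite{HMX14}, we can fix a rational number $a\in(0,1)$ with the following property. If $X$ is a Fano variety of dimension $n$ and $D\in|{-}K_X|$, and if $(X,aD)$ is lc, then $(X,D)$ is lc. Given a pair $(X,D)$, we use boundaries of the form
\begin{equation}\label{eq:boundary}
\Delta=aD+c(1-a)G,\qquad c\in(0,1)\cap\QQ,\qquad 0\le G\sim_\QQ-K_X.
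\end{equation}
Suppose that $(X,aD+(1-a)G)$ is klt, as is the case for general $G$. Its log discrepancies are then at least $\kappa A_X$ for some $\kappa>0$. Since $-(K_X+\Delta)\sim_\QQ-(1-a)(1-c)K_X$, we get
\begin{equation}\label{eq:delta}
\delta(X,\Delta)\ge\frac{\kappa\,\delta(X)}{(1-a)(1-c)}.
\end{equation}
Thus $(X,\Delta)$ is K-stable when $c$ is close to $1$.

\begin{Lemma}\label{lem:ispair}
Let $(\cZ,\Delta)$ be a family of log Fano pairs over a regular irreducible base, with generic fibre of the form \eqref{eq:boundary}. Let $\cD$ be the closure of $D$. Then $(\cZ,\cD)$ is a family of pairs. In particular, two such families over $R$ which differ by an elementary modification have linked special fibres.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:generic}, we have $K_\cZ+\Delta\sim_\QQ(1-a)(1-c)K_\cZ$ and $K_\cZ+\cD\sim0$ locally over the base. Hence $-K_\cZ$ is $\QQ$-Cartier and relatively ample. Since $a\cD\le\Delta$, each $(Z_b,aD_b)$ is klt, so $(Z_b,D_b)$ is lc.

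Apply this to an elementary modification. Its restrictions to $x=0$ and $y=0$ are equivariant families of pairs over $\Aff^1$. They have the same central fibre, and their general fibres are the two special fibres in question.
\end{proof}

\subsection{Limits of one-parameter families}

\begin{Proposition}\label{prop:limits}
Let $(\cY,\cD)$ and $(\cY',\cD')$ be families of pairs over $(C,0)$ which are isomorphic over $C\setminus0$. Then their special fibres are linked.
\end{Proposition}

\begin{proof}
Let $(X,D)$ be the common generic fibre. Shrinking $C$, choose general effective divisors $G\sim_\QQ-K_\cY$ and $G'\sim_\QQ-K_{\cY'}$. We restrict them to $X$, and put
\[
\Delta_s=aD+c(1-a)\bigl((1-s)G+sG'\bigr),\qquad 0\le s\le1.
\]
We use the same symbols for the closures of these divisors in any model of $X$. Log discrepancies are affine in $s$, so one constant $\kappa$ works in \eqref{eq:delta} for all $s$. We can therefore choose $c$ such that $(X,\Delta_s)$ is K-semistable for all rational $s$, and the special fibre of $(\cY',\Delta_1)$ is K-stable. Fix an integer $m>(n+1)c/(1-c)$.

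We claim that for $s=0,\frac1m,\dots,1$ there is, after finite base change, a model $\cZ_s$ of $X$ such that $(\cZ_s,\Delta_s)$ has K-semistable special fibre, and the underlying pair of this fibre is linked to $(Y_0,D_0)$. For $s=0$, apply Theorem~\ref{thm:K}(4) and Lemma~\ref{lem:ispair} to $(\cY,\Delta_0)$.

Suppose that $\cZ_s$ has been constructed, with $s<1$. On its special fibre, the divisor $G''=(1-a)(1-c)G'$ is effective and $\QQ$-linearly equivalent to $-(K+\Delta_s)$, by Lemma~\ref{lem:generic}. We have
\[
\Delta_{s+1/m}\le\Delta_s+\frac{c}{m(1-c)}\,G''.
\]
By Theorem~\ref{thm:K}(1), $(\cZ_s,\Delta_{s+1/m})$ is a family of log Fano pairs. Applying Theorem~\ref{thm:K}(4) and Lemma~\ref{lem:ispair} to it gives $\cZ_{s+1/m}$. This proves the claim. Finally, Theorem~\ref{thm:K}(3) identifies $\cZ_1$ with the base change of $\cY'$, compatibly with $D$.
\end{proof}

Let $(\cX,\cD)\to W$ be a family of pairs over a smooth irreducible variety, and let $\oW$ be a projective compactification of $W$. An \emph{arc} is a morphism $\gamma\colon(C,0)\to\oW$ from a smooth pointed curve with $\gamma(C\setminus0)\subset W$, and its \emph{endpoint} is $\gamma(0)$. A \emph{limit} of $\gamma$ is the special fibre of any family of pairs which extends $\gamma^*(\cX,\cD)$ after a finite base change. All limits of an arc are linked, by Proposition~\ref{prop:limits}.

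\begin{Lemma}\label{lem:endpoint}
After shrinking $W$, we can choose $\oW$ such that limits of arcs with the same endpoint are linked.
\end{Lemma}

\begin{proof}
Shrink $W$ so that there is a boundary \eqref{eq:boundary} making all fibres K-semistable. By Theorem~\ref{thm:K}(2), (4) and Lemma~\ref{lem:ispair}, there is an integer $r$ such that every arc has a limit with $-rK$ very ample, and such that $-rK$ is very ample on the fibres over $W$.

For $w\in W$, let $O_w\subset\cH$ be the orbit of Hilbert points of $(X_w,D_w)$. Shrinking $W$ again, the closures of the $O_w$ form a flat family of subschemes of $\cH$. Choose $\oW$ so that this family extends flatly, and write $Q_z$ for its fibre over $z\in\oW$. If $\gamma$ is any arc with endpoint $z$, flatness shows that $Q_z$ is, as a set, the fibre over $0$ of the closure of
\[
O_\gamma=\bigcup_{p\in C\setminus0}\{p\}\times O_{\gamma(p)}\subset C\times\cH.
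\]

Let $\gamma$ and $\gamma'$ both end at $z$. Choose a limit of $\gamma$ with $-rK$ very ample, and let $h$ be a Hilbert point of it. Then $h\in Q_z$, so there is a curve in the constructible set $O_{\gamma'}$ tending to $(0,h)$. Hence the same pair is a limit of $\gamma'$, and we conclude by Proposition~\ref{prop:limits}.
\end{proof}

\section{The geometry of toric limits}\label{sec:toric}

In this section, we show that toric limits persist along the strata of a toroidal model, and deduce Theorem~\ref{thm:main}.

\subsection{Restricting a log canonical model}

The following lemma is a relative form of the argument for invariance of log plurigenera in \cite{dFH,HMX13}.

\begin{Lemma}\label{lem:mmp}
Let $Z\to S$ be a projective surjective morphism to a smooth affine variety, and let $S_0\subset S$ be a smooth principal divisor whose pullback $Z_0$ is a prime divisor. Suppose that $(Z,\Delta+Z_0)$ is $\QQ$-factorial and plt, and that $K_Z+\Delta$ is big over $S$. Write $(K_Z+\Delta+Z_0)|_{Z_0}=K_{Z_0}+\Delta_0$.

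Let $(\cY,\Theta)$ be klt, projective over $S_0$ and birational to $Z_0$ over $S_0$, with $K_\cY+\Theta$ ample over $S_0$. Assume:
\begin{itemize}
\item[$(*)$] every divisor $F$ which lies on $\cY$, or satisfies $A_{\cY,\Theta}(F)<1$, is a divisor on $Z_0$ with coefficient $1-A_{\cY,\Theta}(F)$ in $\Delta_0$.
\end{itemize}
Then the log canonical model of $(Z,\Delta)$ over $S$ restricts over $S_0$ to $(\cY,\Theta)$.
\end{Lemma}

\begin{proof}
Call the divisors in $(*)$ distinguished. Every other divisor $F$ on $Z_0$ satisfies $A_{Z_0,\Delta_0}(F)\le1\le A_{\cY,\Theta}(F)$. By the negativity lemma, on a common resolution we have
\begin{equation}\label{eq:neg}
p^*(K_{Z_0}+\Delta_0)=q^*(K_\cY+\Theta)+E,
\end{equation}
where $E$ is effective, is $q$-exceptional, and contains no distinguished divisor. Thus $(\cY,\Theta)$ is the log canonical model of $(Z_0,\Delta_0)$, and no distinguished divisor lies in the stable base locus of $K_{Z_0}+\Delta_0$.

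Run a $(K_Z+\Delta)$-minimal model program with scaling over $S$ \cite{BCHM}. Since $Z_0$ is principal, the plt condition is preserved. The exceptional locus of a step is covered by $(K_Z+\Delta)$-negative curves, and those which meet $Z_0$ are contained in it. So the exceptional locus meets $Z_0$ inside the stable base locus of $K_{Z_0}+\Delta_0$. The step is therefore an isomorphism at the generic point of every distinguished divisor, and $(*)$ is preserved.

We may thus assume that $K_Z+\Delta$ is semiample over $S$. The morphism to the log canonical model is crepant, so the image of $Z_0$ is a normal Cartier divisor, equal to the pullback of $S_0$. The map from $Z_0$ to this image has connected fibres, and $K_{Z_0}+\Delta_0$ is the pullback of an ample divisor on it. Hence the image, with the boundary given by adjunction, is the log canonical model of $(Z_0,\Delta_0)$.
\end{proof}

\subsection{A toroidal model}\label{sec:toroidal}

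Let $(\cX,\cD)\to W\subset\oW$ be as in Lemma~\ref{lem:endpoint}. Shrinking $W$, choose $\ell\ge2$ and $H\in|{-}\ell K_\cX|$ such that $(X_w,D_w+H_w)$ is lc for all $w$.

We apply weak semistable reduction \cite{AK}, starting from the toroidalization in \cite[Theorem 1.1]{ADK}. After replacing $\oW$ by an alteration, and $W$ by a dense open subset of its preimage, we have the following.
\begin{itemize}
\item $\oW$ is smooth and projective, and $\partial=\oW\setminus W$ is a simple normal crossing divisor.
\item There is a projective toroidal morphism $(\cV,B_\cV)\to(\oW,\partial)$ which is flat with reduced fibres.
\item There is a birational morphism $\cV|_W\to\cX$ over $W$. It maps $\cV\setminus B_\cV$ isomorphically onto an open subset of $\cX\setminus(\cD\cup H)$.
\end{itemize}
The conclusion of Lemma~\ref{lem:endpoint} continues to hold. The divisor $\partial$ divides $\oW$ into finitely many irreducible locally closed \emph{strata}, one of which is $W$.

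The morphism $\cV\to\oW$ is log smooth and saturated, and these properties are stable under base change \cite{Ogus}. We use this in the following form. Let $S$ be smooth with a simple normal crossing divisor $\partial_S$, and let $\varphi\colon S\to\oW$ satisfy $\varphi^{-1}(\partial)\subset\partial_S$. Then $\cV\times_{\oW}S$, with the preimages of $B_\cV$ and $\partial_S$ as boundary, is toroidal and log smooth over $(S,\partial_S)$.

\subsection{Moving a toric limit}

\begin{Proposition}\label{prop:move}
Suppose that $z\in\oW$ is the endpoint of an arc with toric limit $(X_P,D_P)$. Let $\eta\colon(U,0)\to\oW$ be a morphism from a smooth irreducible pointed curve into the stratum of $z$, with $\eta(0)=z$. Then, for all but finitely many $u\in U$, the point $\eta(u)$ is the endpoint of an arc with a toric limit which is linked to $(X_P,D_P)$.
\end{Proposition}

\begin{proof}
\emph{Step 1: making the torus act on the base.}
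Let $\gamma\colon(C,0)\to\oW$ be the arc. After base change, the family extends over $C$ with special fibre $(X_P,D_P)$. Shrinking $C$, choose an \'etale map $t\colon C\to\Aff^1$ vanishing only at $0$. Choose Hilbert points $h\colon C\to\cH$, for a suitable $r$, such that $X_P$ is embedded by monomials.

The point $h(0)$ is fixed by the torus $T=(\CC^\times)^n$ of $X_P$. It has an invariant affine neighbourhood with coordinates $v_j$ which vanish at $h(0)$ and have weights $\chi_j\in\ZZ^n$. After a further base change, all $v_j\circ h$ are divisible by $t^k$, where $k$ exceeds the absolute values of all entries of the $\chi_j$. Consider the smooth variety
\[
\widehat C=\bigl\{(p,t_0,\dots,t_n)\in C\times\Aff^{n+1}\mid t(p)=t_0t_1\cdots t_n\bigr\}.
\]
Let $T$ act on it by scaling $t_1,\dots,t_n$, and scaling $t_0$ so as to preserve the product. By the choice of $k$, the map
\[
(p,t_0,\dots,t_n)\longmapsto(t_1,\dots,t_n)\cdot h(p)
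\]
extends to an equivariant morphism $\widehat C\to\cH$ which sends $\{t=0\}$ to $h(0)$.

We obtain a $T$-equivariant family of pairs $(\cY,\cD)\to\widehat C$. Over $t\ne0$ it is pulled back from $W$, and $T$ acts only through the base. Over the origin it is $(X_P,D_P)$, with its torus action. Let $Y_i\subset\cY$ be the prime divisor $t_i=0$. By inversion of adjunction, $(\cY,\cD+\sum Y_i)$ is lc.

\medskip\noindent
\emph{Step 2: translating the arc.}
Choose \'etale coordinates $(x,y)$ centred at $z$ such that $\partial=\{\prod x_i=0\}$, and a local parameter $\tau$ on $U$ at $0$. On a suitable affine \'etale neighbourhood $(S,o)$ of the origin in $\widehat C\times U$, there is a morphism $\varphi\colon S\to\oW$ with
\[
x\circ\varphi=x\circ\gamma,\qquad y\circ\varphi=y\circ\gamma+y\circ\eta.
\]
We may assume that it agrees with $\gamma$ on $S_0=\{\tau=0\}$, and with $\eta$ on the curve $U'=\{t_0=\dots=t_n=0\}$. We have $\varphi^{-1}(\partial)\subset\{t=0\}$. The commuting vector fields
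\[
\xi_i=t_i\frac{\partial}{\partial t_i}-t_0\frac{\partial}{\partial t_0},\qquad 1\le i\le n,
\]
vanish along $U'$ and annihilate all functions pulled back by $\varphi$. From now on we regard $\cY$ as a family over $S_0$, and we freely replace $S$ by smaller \'etale neighbourhoods of $o$. Our aim is to extend $\cY$ over $S$.

Let $Z$ be a projective toroidal resolution of $\cV\times_{\oW}S$, where $\partial_S=\{t=0\}$. Let $B_Z$ be its boundary and $Z_0$ the pullback of $S_0$. By log smoothness, $Z_0$ is smooth and irreducible, and $B_Z+Z_0$ has simple normal crossings. Put $B_0=B_Z|_{Z_0}$. These properties are preserved when we blow up a stratum of $B_Z$, which has the effect of blowing up the corresponding strata of $B_0$.

\medskip\noindent
\emph{Step 3: choosing a boundary.}
There is a birational map $Z_0\dashrightarrow\cY$ which embeds $Z_0\setminus B_0$ as an open subset of $\cY\setminus(\cD\cup H\cup\bigcup Y_i)$. Here $H$ also denotes the closure in $\cY$ of the pullback of $H$.

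Take a rational volume form on $\cY$ with divisor $-\cD-\sum Y_i$. On $Z_0$ it has poles only along $B_0$, and they are simple by log canonicity. Hence
\[
A_{Z_0,B_0}\le A_{\cY,\cD+\sum Y_i}.
\]
In particular, each $Y_i$ is a log canonical place of $(Z_0,B_0)$. After blowing up strata, we may assume that the $Y_i$ are divisors on $Z_0$. Then every divisor on $\cY$ is a divisor on $Z_0$, since $Z_0\dashrightarrow\cY$ is a morphism over $t\ne0$.

For a small rational $\varepsilon>0$, put
\[
\Theta=(1-\varepsilon)\cD+\frac{2\varepsilon}{\ell}H.
\]
By Lemma~\ref{lem:generic}, $K_\cY+\Theta\sim_\QQ-\varepsilon K_\cY$ is ample over $S_0$. We check that $(\cY,\Theta)$ is klt. On a fixed log resolution, only the divisors $F$ with $A_{\cY,\cD}(F)=0$ matter. Such an $F$ has $\ord_F(t)=0$, because $(\cY,\cD+\sum Y_i)$ is lc. It then has $\ord_F(H)=0$, because $(\cY,\cD+H)$ is lc over $t\ne0$. So $A_{\cY,\Theta}(F)=\varepsilon A_\cY(F)>0$, as required.

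Define
\[
\Delta_0=\sum_{F\subset Z_0}\max\{0,1-A_{\cY,\Theta}(F)\}\,F\le B_0.
\]
The negativity lemma gives $A_{Z_0,\Delta_0}\le A_{\cY,\Theta}$, as in \eqref{eq:neg}. There are finitely many divisors $F$ over $\cY$ with $A_{\cY,\Theta}(F)<1$. For each of them, the nonnegative integer $A_{Z_0,B_0}(F)$ is less than $1$, so it is zero. After blowing up more strata, and defining $\Delta_0$ by the same formula, we may therefore assume that condition $(*)$ of Lemma~\ref{lem:mmp} holds.

The components of $B_Z$ are smooth, and they are proper over $S$. By Stein factorization, after shrinking $S$ in the \'etale topology, each of them has a nonempty connected fibre over $o$ and meets $Z_0$ in a single component of $B_0$. So $\Delta_0$ is the restriction of a unique divisor $\Delta$ supported on $B_Z$, and $(Z,\Delta+Z_0)$ is plt.

\medskip\noindent
\emph{Step 4: extending the family.}
Over $t\ne0$ we have a birational morphism $Z\to\varphi^*\cX$, and the formula for $\Theta$ defines a klt boundary on $\varphi^*\cX$ with $K+\Theta$ relatively ample. Its crepant pullback to $Z$ is supported on $B_Z$. By adjunction, the coefficients can be read off on $Z_0$, so the positive part of this pullback is $\Delta$. It follows that $K_Z+\Delta$ is big over $S$, and that the log canonical model $(\cY^+,\Theta^+)$ of $(Z,\Delta)$ agrees with $(\varphi^*\cX,\Theta)$ over $t\ne0$. By Lemma~\ref{lem:mmp},
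\[
(\cY^+,\Theta^+)|_{S_0}=(\cY,\Theta).
\]

The variety $\cY^+$ is Cohen--Macaulay, and its fibre over $o$ is $X_P$. After shrinking $S$, it is therefore flat over $S$ with normal fibres. Let $\cD^+$ be the closure of $\varphi^*\cD$. Lemma~\ref{lem:generic} gives
\[
K_{\cY^+}+\Theta^+\sim_\QQ-\varepsilon K_{\cY^+},\qquad K_{\cY^+}+\cD^+\sim0.
\]
Since $(1-\varepsilon)\cD^+\le\Theta^+$ and $\Theta$ contains none of the $Y_i$, the divisor $\cD^+$ restricts to $\cD$ on $\cY$. Thus, near $o$, $(\cY^+,\cD^+)\to S$ is a family of pairs. Its fibre $(Y_u,D_u)$ over $u\in U'$ is a limit of an arc with endpoint $\eta(u)$: take any curve in $S$ through $u$ which is not contained in $\{t=0\}$.

\medskip\noindent
\emph{Step 5: the fibres over $U'$ are toric.}
Since the $\xi_i$ annihilate functions pulled back by $\varphi$, they lift to logarithmic vector fields $(0,\xi_i)$ on $\cV\times_{\oW}S$. These lift to the toroidal modification $Z$. The map $Z\dashrightarrow\cY^+$ extracts no divisors, so we obtain commuting regular vector fields on $\cY^+$, tangent to $\cD^+$. Over $S_0$ they generate the $T$-action of Step 1.

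They act by Lie derivatives on the direct image of $\cO(-rK_{\cY^+})$. As the $\xi_i$ vanish along $U'$, we get commuting endomorphisms of $H^0(Y_u,-rK_{Y_u})$ which vary regularly with $u\in U'$. These induce the restrictions of our vector fields to $Y_u\subset\PP^N$, and the section defining $rD_u$ is a common eigenvector.

For $u=o$ the joint eigenspaces are spanned by the monomials, and the joint eigenvalues are pairwise distinct. So for $u$ near $o$ the endomorphisms are again simultaneously diagonalizable, with distinct joint eigenvalues. They then lie in the Lie algebra of the group of diagonal matrices preserving $(Y_u,D_u)$. The $n$ vector fields are linearly independent at a general point of $Y_o$, hence at a general point of $Y_u$. Therefore a torus acts on $(Y_u,D_u)$ with a dense orbit. The divisor $D_u$ is invariant, reduced and anticanonical, so it is the toric boundary.

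There are only countably many toric pairs, so one of them, say $(X_Q,D_Q)$, occurs for infinitely many $u\in U'$. Its Hilbert points form a locally closed orbit. Hence it occurs for all but finitely many $u$, and the family over $U'$ becomes generically trivial after a finite base change. By Proposition~\ref{prop:limits}, $(X_Q,D_Q)$ is linked to $(Y_o,D_o)=(X_P,D_P)$.
\end{proof}

\subsection{Finiteness of link classes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pairs $(X_v,D)$ with $v\in V$ are parametrized by an open subset $V'$ of a projective bundle over $V$. Let $\cY\to C$ be a degeneration with special fibre $X_P$. The section defining $D_P$ lifts to $\cY$ near $0$, and the nearby fibres of the resulting pair are lc. So $(X_P,D_P)$ is a limit of a one-parameter family of pairs from $V'$.

By Noetherian induction, it suffices to show that every irreducible closed subset of $V'$ has a dense open subset whose one-parameter families have only finitely many link classes of toric limits. One-parameter families in a small enough open subset lift to a given alteration after finite base change. We may therefore work with $W\subset\oW$ as in Section~\ref{sec:toroidal}.

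Suppose that $(X_P,D_P)$ and $(X_Q,D_Q)$ are limits of arcs whose endpoints $z$, $z'$ lie in the same stratum. If $z=z'$, they are linked by Lemma~\ref{lem:endpoint}. Otherwise, choose an irreducible curve in the stratum through $z$ and $z'$. By Proposition~\ref{prop:move}, a general point of this curve is the endpoint of two arcs, with limits linked to $(X_P,D_P)$ and $(X_Q,D_Q)$ respectively. These limits are linked to each other by Lemma~\ref{lem:endpoint}. The number of link classes of toric limits is thus at most the number of strata.

Finally, the degenerations of $\cX\to V$ are the complex points of the closure of the image of $V$ in the moduli stack of Fano varieties. Each link we have used comes from an elementary modification whose generic point lies in this closure. So all of its fibres lie in the closure as well.
\end{proof}

\section{Degenerations of Fano threefolds}\label{sec:three}

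In this section, we prove Theorem~\ref{thm:three} by approximating the given degenerations with a rational curve in a parameter space. The other fibres over this curve must be filled in by Fano varieties. This is always possible after a base change \cite{LX}, but a base change may raise the genus, so we have to avoid it.

\subsection{Good reduction}

Let $R$ be the local ring of a point of $\PP^1$, with uniformizer $\pi$ and fraction field $\KK$. A Fano variety over $\KK$ has \emph{good reduction} if it is the generic fibre of a $qG$-family over $R$.

\begin{Lemma}\label{lem:approx}
Let $B$ be a product of projective spaces, possibly a point, and let $B^\circ\subset B$ be open with complement of codimension at least two. Suppose that the general members of an irreducible family of Fano manifolds are the fibres of a family over a dense open subset $V\subset B\times\Aff^m$. Assume that the fibre over a $\KK$-point of $V$ has good reduction whenever its image in $B$ extends to an $R$-point of $B^\circ$. Then the conclusion of Theorem~$\ref{thm:three}$ holds for this family.
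\end{Lemma}

\begin{proof}
Let $X_1,\dots,X_k$ be the degenerations. Embed all varieties by $|{-}rK|$ for one divisible $r$, and shrink $V$ to get a morphism $h\colon V\to\Hilb(\PP^N)$. Each $[X_i]$ lies in the closure of $\PGL_{N+1}\cdot h(V)$. So there are points $v_i$ of $V$ and $g_i$ of $\PGL_{N+1}$, over the field of Laurent series, such that $g_i\,h(v_i)$ specializes to $[X_i]$.

Choose distinct points $p_1,\dots,p_k\in\PP^1$ and a $\KK$-point $v$ of $V$ which approximates $v_i$ to high order at $p_i$. We take its $B$-component to be given by general polynomials of large degree with the prescribed jets. The values of such polynomials at any other point are unconstrained. A dimension count then shows that this component maps $\PP^1\setminus\{p_1,\dots,p_k\}$ into $B^\circ$. So the fibre over $v$ has good reduction away from the $p_i$.

At $p_i$, approximate $g_i$ by a $\KK$-point $g$. By continuity, $g\,h(v)$ specializes to $[X_i]$, and the resulting model is a $qG$-family by Lemma~\ref{lem:generic}. Gluing the local models gives the required family over $\PP^1$.
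\end{proof}

Let $Y$ be a Fano manifold over $\KK$ and $S\subset Y$ a smooth divisor. A \emph{good model} of $(Y,S)$ is a flat projective model $(\cY,\cS)$ over $R$ such that $K_\cY$ and $\cS$ are $\QQ$-Cartier, $-(K_\cY+\cS)$ is ample, and the special fibre $(Y_0,S_0)$ is plt with $S_0$ prime.

\begin{Lemma}\label{lem:birational}
Suppose that $(Y,S)$ has a good model. Let $X$ be a Fano variety over $\KK$ which is birational to $Y$, and suppose that $A_{Y,S}(E)\le1$ for every prime divisor $E$ on $X$. Then $X$ has good reduction.
\end{Lemma}

This applies to the blowup of a threefold $Y$ along disjoint smooth curves in $S$, and to its birational contractions. No condition is imposed on how the curves specialize.

\begin{proof}
Let $E_j$ be the divisors of $X$ which are exceptional over $Y$. The closures of their centres do not contain $S_0$. So there is an effective Cartier divisor $\Gamma$ on $\cY$, not containing $S_0$, with $\ord_{E_j}\Gamma\ge\ord_{E_j}\cS$ for all $j$. Put $\Delta=(1-\varepsilon)\cS+\varepsilon\Gamma$ with $\varepsilon$ small. Then $(\cY,\Delta+Y_0)$ is plt, $-(K_\cY+\Delta)$ is ample, and $A_{\cY,\Delta}(E_j)\le1$.

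By \cite[Corollary 1.4.3]{BCHM}, there is a $\QQ$-factorial model $\cY'\to\cY$ which extracts exactly the $E_j$. It is of Fano type over $R$, and the map from its generic fibre to $X$ is a birational contraction. Let $L$ be the closure in $\cY'$ of the strict transform of a general member of $|{-}rK_X|$, for $r$ divisible. By \cite{BCHM}, $L$ has an ample model $\cY'\dashrightarrow\cX$, which is a birational contraction with generic fibre $X$.

The special fibre $X_0$ is the strict transform of $Y_0$, since there is no other vertical divisor on $\cY'$. Hence $-rK_\cX$ is linearly equivalent to the image of $L$, and is $\QQ$-Cartier and ample. For a general $G\sim_\QQ-(K_\cY+\Delta)$, the plt pair $(\cY,\Delta+G+Y_0)$ is crepant birational to a pair on $\cX$ with effective boundary containing $X_0$. So $(\cX,X_0)$ is plt, and $X_0$ is a Fano variety.
\end{proof}

\begin{Lemma}\label{lem:cone}
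Let $Y$ be a threefold with $-K_Y\sim_\QQ(1+\frac1e)S$ for a positive integer $e$. If $S$ extends to a family $\cS$ over $R$ of del Pezzo surfaces with Du Val singularities, then $(Y,S)$ has a good model.
\end{Lemma}

\begin{proof}
Filter $\bigoplus_kH^0(Y,kS)$ by order of vanishing along $S$. By Kodaira vanishing, the associated graded ring is $\bigl(\bigoplus_kH^0(S,-keK_S)\bigr)[x]$. It defines a projective cone $Y^c$ over $S$. The relative cone over $\cS$ is a model of $Y^c$. Its special fibre $Y_0$ is plt along with its divisor at infinity $S_0$, and $-(K_{Y_0}+S_0)$ is ample.

Embed $Y$ by $|mS|$ for divisible $m$, using a basis which lifts $R$-bases of $H^0(\cS,-keK_\cS)$ for $0\le k\le m$. The filtration gives a diagonal one-parameter subgroup $\lambda$ degenerating $Y$ to $Y^c$. For $j\gg0$, the Hilbert point $\lambda(\pi^j)[Y]$ is $\pi$-adically close to $[Y^c]$, so it specializes to $[Y_0]$. In the resulting model, a coordinate hyperplane cuts out $mS$ and $mS_0$. It is a good model by Lemma~\ref{lem:generic}.
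\end{proof}

\subsection{The 105 families}

We use the numbering and the descriptions in \cite{IP,MM}, and write 4-13 for the family added in the erratum to \cite{MM}. Let $Q$ be the quadric threefold and $V_d$ a del Pezzo threefold of degree $d$. Here $V_6\subset\PP^2\times\PP^2$ is the flag variety, and $V_7$ is the blowup of $\PP^3$ at a point.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We verify the hypothesis of Lemma~\ref{lem:approx}. In $44$ families the general members are isomorphic to each other, and we take $V$ to be a point. The other $61$ families are
\begin{center}
1-1 to 1-14,\quad 2-1 to 2-25,\quad 2-28,\quad 3-1 to 3-14,\quad 4-1,\quad 4-2,\quad 4-13,
\end{center}
and the products of $\PP^1$ with a del Pezzo surface of degree at most four. Note that a divisor in a product of projective spaces meets every line in the direction of some factor. So $B\setminus B^\circ$ has codimension at least two as soon as $B^\circ$ contains one such line for each factor.

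\medskip\noindent
\emph{Complete intersections and double covers.}
The general members of 1-2 to 1-9, 2-6, 2-24, 3-3 and 4-1 are complete intersections of very ample divisors in a fixed homogeneous space, with $-K$ the restriction of an ample class. Let $B$ be the product of the linear systems, and $B^\circ$ the locus of threefolds with canonical singularities. A general line in any factor is a Lefschetz pencil, so it lies in $B^\circ$.

The families 1-1, 2-2, 2-8, 2-18 and 3-1 consist of double covers of a fixed manifold, branched along a very ample divisor. The same argument applies to the branch divisor. We let $B$ be the cover of the linear system given by squaring the coordinates, so that the double covers form a family over $B^\circ$.

\medskip\noindent
\emph{The family 3-4.}
A member is the blowup of a double cover $Y\to\PP^1\times\PP^2$ from 2-18 along the fibre over a point of $\PP^2$. Fix this point and a line $\Lambda$ through it, and let $S\subset Y$ be the preimage of $\Lambda$. In a general pencil, the branch divisor and its restriction to $\PP^1\times\Lambda$ have at worst nodes. So all members $(Y,S)$ are plt, and $-(K_Y+S)$ is the pullback of $\cO(1,1)$. We conclude by Lemma~\ref{lem:birational}.

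\medskip\noindent
\emph{The family 3-2.}
Let $F=\PP(\cO^{\oplus2}\oplus\cO(1,1))$ over $\PP^1\times\PP^1$, with nef tautological class $N$ and with $L$, $M$ the classes of the two rulings. The members lie in $B=|M+2N|$. Their anticanonical class is $L+N$, which is nef of degree $14$. The system $B$ embeds the complement of the divisor $G\cong(\PP^1)^3$ of class $N-L-M$, and restricts on $G$ to the complete system of degree $(0,1,2)$.

A member of a general pencil therefore has at worst nodes outside $G$, and meets $G$ in the product of $\PP^1$ with an at worst nodal curve. It is thus normal, and its singularities have the form $xy=h(z,w)$ with $h\ne0$. These are canonical. The relative anticanonical model gives good reduction.

\medskip\noindent
\emph{Products.}
For $d\le4$, let $B_d=(\PP^2)^{9-d}$. Let $B_d^\circ$ be the locus of distinct points with no four on a line and no seven on a conic. Its complement has codimension at least two. Blowing up the points and passing to the anticanonical model gives a family of Du Val del Pezzo surfaces of degree $d$ over $B_d^\circ$. This settles the four products.

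\medskip\noindent
\emph{Blowups.}
The remaining $38$ families are listed in Table~\ref{tab}. Apart from 1-10, a general member is the blowup of $Y$ along a possibly empty union of disjoint smooth curves, which lie on a smooth surface $S$ as shown. In the first five rows, the ideal of the curves twisted by $\cO(S)$ is globally generated, and $S$ exists by Bertini's theorem. In the other rows, $S$ is given by the description of the family. In all cases $-(K_Y+S)$ is ample.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\hline
$Y$&$S$&families\\
\hline
$\PP^3$&cubic&2-4, 2-9, 2-12, 2-15, 2-25, 2-28, 3-6, 3-12\\
$Q$&quadric section&2-7, 2-13, 2-17, 2-21, 2-23, 3-10\\
$V_1,\dots,V_4$&in $|{-}\frac12K_Y|$&1-11 to 1-14, 2-1, 2-3, 2-5, 2-10, 2-11, 2-16, 2-19\\
$V_5$, $V_6$&in $|{-}\frac12K_Y|$&1-10, 2-14, 2-20, 2-22, 3-7, 3-13\\
\hline
$V_7$&in $|{-}\frac12K_Y|$&3-11\\
$V_7$&general plane&3-14\\
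$\PP^1\times\PP^2$&$\PP^1\times\text{conic}$&3-5, 3-8\\
$(\PP^1)^3$&degree $(1,1,0)$&4-13\\
$\PP_{\PP^2}(\cO\oplus\cO(2))$&positive section&3-9\\
$\PP_{\PP^1\times\PP^1}(\cO\oplus\cO(1,1))$&positive section&4-2\\
\hline
\end{tabular}
\caption{Fano threefolds obtained from curves on a surface $S\subset Y$.}\label{tab}
\end{table}

In the first three rows, $S$ is a del Pezzo surface of degree $d\le4$, and we take $B=B_d$. Given $S$, the choice of $Y$ is linear. There is no choice for $\PP^3$. The quadric $Q$ is a member of the pencil of quadrics through $S$. The equations of $V_d$ are obtained from those of $S$ by adding multiples of a new variable of weight one. The curves are members of complete linear systems of fixed classes on the marked surface $S$. So the parameter space is birational over $B$ to $B\times\Aff^m$. Lemmas~\ref{lem:cone} and~\ref{lem:birational} give good reduction over $B_d^\circ$.

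In the fourth row, we take $B$ to be a point. The surface $S$ is a linear section of $\mathrm{Gr}(2,5)$ or of $\PP^2\times\PP^2$, and is unique up to automorphisms of the ambient space. We fix it. Then $Y$ varies in the projective space of linear sections containing $S$, and the curves vary in linear systems on $S$. The same two lemmas apply. In the remaining rows, the pair $(Y,S)$ itself is fixed, only the curves vary, and we apply Lemma~\ref{lem:birational} to the constant model.

It remains to treat 1-10. Threefolds of genus $12$ with a chosen line correspond to rational normal quintic curves on $V_5$, and the threefold is a birational contraction of the blowup of the quintic \cite[Section 5.2]{KPS}. Write the fixed surface $S$ as the blowup of $\PP^2$ at four points. Conics through one of these points give a four-dimensional linear system of rational normal quintics on $S$. Together with the three-dimensional choice of $V_5\supset S$, we obtain a rational family of dimension seven. The quintic determines $S$, which has finite stabilizer in $\PGL_5$, so each isomorphism class occurs finitely often. The lines on a threefold of genus $12$ form a curve, so this family dominates the six-dimensional moduli of 1-10. Lemmas~\ref{lem:cone} and~\ref{lem:birational} apply as before, which completes the proof.
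\end{proof}

\end{document}
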